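\documentclass{amsart}
\usepackage{mathtools, microtype, mathrsfs, hyperref, amssymb, enumerate}

\numberwithin{equation}{section}

\newenvironment{enumerate1}{\begin{enumerate}[\upshape (1)]}{\end{enumerate}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cV}{\mathscr{V}}
\newcommand{\mmu}{\boldsymbol{\mu}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\rH}{\mathrm{H}}
\DeclareMathOperator{\ed}{ed}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\trdeg}{tr\,deg}
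\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hdg}{Hdg}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}

\title[Failure of the Lefschetz principle]{The failure of the Lefschetz principle for the essential dimension of tame stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth tame stack over a number ring. By a theorem of G.~Bresciani and A.~Vistoli, its essential dimension does not increase upon reduction modulo a prime. We prove that it can drop at every prime, by an arbitrarily large amount, even over algebraically closed fields: there are smooth proper tame stacks of dimension~$2$ whose essential dimension is as large as we please over $\CC$, and is $3$ in every geometric fiber of positive characteristic. We obtain similar results for Galois covers, for twisted forms of finite groups, and for finite subgroups of Cremona groups. In particular, the equality conjectured by P.~Brosnan, Z.~Reichstein and A.~Vistoli for tame linear actions, which remains open, is false for tame birational actions on affine space.
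\end{abstract}

\maketitle

\section{Introduction, and the statement of the results}

Let $k$ be a field, $X$ an algebraic stack over $k$, and $\xi$ an object of $X$ over an extension $K$ of $k$. One writes $\ed_k\xi$ for the least transcendence degree over $k$ of a subextension of $K$ to which $\xi$ descends, and $\ed_kX$ for the supremum of these numbers; they are the \emph{essential dimensions} of $\xi$ and of $X$. When $X$ is the classifying stack of a group scheme $G$, we get the essential dimension $\ed_kG$.

The subject began in \cite{BR} with the following case. If a finite group $G$ acts faithfully on an integral variety $Z$, denote by $\ed_kZ$ the essential dimension of the $G$-torsor $\spec k(Z)\to\spec k(Z)^G$. It is the least dimension of a faithful $G$-variety that receives a dominant equivariant rational map from $Z$. We have $\ed_kZ\le\ed_kG$, with equality when $Z$ is a linear representation.

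This paper is about the dependence of these numbers on the characteristic. Three general results are known, and they all point in the same direction.

\begin{enumerate1}
\item If $G$ is a finite group of order prime to $p$, then $\ed_{\overline{\FF}_p}G\le\ed_\CC G$. This is due to P.~Brosnan, Z.~Reichstein and A.~Vistoli \cite[Corollary~3.4]{BRV18}.

\item The essential dimension of an individual torsor under such a group does not increase under specialization. This is a case of a theorem of Z.~Reichstein and F.~Scavia \cite[Theorem~1.2]{ReSc}.

\item If $X$ is an integral tame stack, smooth over a regular integral scheme, no fiber of $X$ has larger essential dimension than the generic one. This is due to G.~Bresciani and A.~Vistoli \cite[Theorem~1.2]{BV}.
\end{enumerate1}

Is anything actually lost in the reduction? Over fields that are not algebraically closed this happens for simple reasons, such as the appearance of roots of unity; it also happens for groups of order divisible by $p$ (see \cite[Examples 3.3 and~3.5]{BRV18}). For tame objects over algebraically closed fields the expectation has been different: it is conjectured in \cite[Remark~3.6]{BRV18} that (1) is always an equality. In (2) and (3) one would hope at least for a Lefschetz principle, that is, for equality at all but finitely many primes.

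We show that in (2) and (3) equality may fail at \emph{every} prime, and that no function of the essential dimensions of the reductions bounds the essential dimension in characteristic~$0$.

By a \emph{number ring} we mean a subring of $\CC$ of the form $\mathscr{O}_K[1/M]$, where $K$ is a number field and $M$ a positive integer. A \emph{geometric residue field} of a number ring $R$ is an algebraically closed field $k$ of positive characteristic, with a homomorphism $R\to k$.

\begin{theorem}\label{thm:stacks}
Let $\ell$ be an odd prime. There exist a number ring $R$ and a smooth proper tame Deligne--Mumford stack $X\to\spec R$, with geometrically integral fibers of dimension~$2$, such that
\[
\ed_\CC X_\CC=\ell+2\qquad\text{and}\qquad \ed_kX_k=3
\]
for every geometric residue field $k$ of $R$.
\end{theorem}

Call $H$ the Heisenberg group of order $\ell^3$ and exponent $\ell$. Its essential dimension is $\ell$ over every field containing a primitive $\ell$-th root of unity \cite{KM}.

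\begin{theorem}\label{thm:groups}
Let $\ell$ be an odd prime. There exists a number ring $R$ containing $1/\ell$ with the following properties.
\begin{enumerate1}
\item There is a smooth $R$-scheme $Z$ with geometrically integral fibers, and an action of $H$ on $Z$, faithful on each fiber, such that
\[
\ed_\CC Z_\CC=\ell\qquad\text{and}\qquad\ed_kZ_k\le3
\]
for every geometric residue field $k$ of $R$.

\item There is a smooth projective $R$-scheme $S$ with geometrically integral fibers of dimension~$2$, and an inner form $H'\to S$ of $H$, such that
\[
\ed_{\CC(S_\CC)}H'=\ell^2\qquad\text{and}\qquad\ed_{k(S_k)}H'=\ell
\]
for every geometric residue field $k$ of $R$.
\end{enumerate1}
\end{theorem}

In part (2) the twisting does not degenerate: the monodromy of $H'$ is the full group of inner automorphisms on every geometric fiber of $S$.

The variety $Z_\CC$ in part (1) is very far from being rational, and one could suspect that this is the source of the trouble. It is not: the phenomenon already occurs for finite subgroups of the Cremona groups over $\QQ$.

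\begin{theorem}\label{thm:cremona}
For every $m\ge1$ there exist a finite $2$-group $G$, positive integers $M$ and $N$, with $M$ even, and an open subscheme $Z\subseteq\Aff^N_{\ZZ[1/M]}$ with nonempty fibers, with an action of $G$ that is faithful on each fiber, such that
\[
\ed_\CC Z_\CC\ge960^m\qquad\text{and}\qquad\ed_kZ_k\le2\cdot896^m
\]
for every geometric residue field $k$ of\/ $\ZZ[1/M]$. In particular, the ratio between the two essential dimensions can be made arbitrarily large.
\end{theorem}

We do not settle the conjecture of \cite{BRV18} itself, which is about linear actions of constant groups. Theorem~\ref{thm:cremona} says that it becomes false if the action is only assumed to be birational, Theorem~\ref{thm:groups}(2) that it becomes false for twisted forms over function fields, and Theorem~\ref{thm:stacks} that it becomes false in the generality of \cite{BV}. Thus a proof of the conjecture would have to use more than tameness and the rationality of a representation.

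Our examples rest on the relation between the essential dimension of a gerbe and the index of a Brauer class, which comes from \cite{BRV11,KM}. That a Brauer class can die on a reduction because the Picard number jumps is the theme of the work of S.~Frei, B.~Hassett and A.~V\'arilly-Alvarado \cite{FHVA}, who obtain sets of primes of positive density in this way for certain K3 surfaces. On the square of an elliptic curve without complex multiplication some class dies at each prime, but which one depends on the prime. The main step here is to fuse all these classes into a single one, which dies everywhere (Theorem~\ref{thm:brauer}). For Theorem~\ref{thm:cremona} we hide the elliptic curves in the ramification of Brauer classes on a rational variety, and bound indices with the Hodge-theoretic method of A.~Kresch \cite{Kresch} and J.~Hotchkiss \cite{Hotchkiss}.

\section{Tame gerbes and vanishing Brauer classes}\label{sec:gerbes}

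From now on $\ell$ is a prime, invertible on all the schemes under consideration. We fix a primitive $\ell$-th root of unity, and use it to identify $\ZZ/\ell$ with $\mmu_\ell$. A class $h\in\rH^2(T,\ZZ/\ell)$ then has an image $[h]\in\Br T$. If $T$ is a smooth connected projective variety over an algebraically closed field $k$, the kernel of $h\mapsto[h]$ is $\NS(T)/\ell$, by the Kummer sequence, and $\Br T$ injects into $\Br k(T)$. We write $(a,b)$ for the class of the symbol algebra of degree $\ell$.

A gerbe $\cG$ over a field $F$, banded by $C\simeq\mmu_\ell^s$, determines a homomorphism $\beta\colon C^*\to\Br F$, where $C^*$ is the group of characters of $C$. We will use the following result of N.~Karpenko and A.~Merkurjev \cite[Theorems 2.1 and~3.1]{KM}.

\begin{theorem}\label{thm:KM}
The essential dimension $\ed_F\cG$ is the minimum of\/ $\sum_{i=1}^s\ind\beta(\chi_i)$, as $\chi_1,\dots,\chi_s$ runs over the bases of $C^*$.
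\end{theorem}

We will also use the genericity theorem (\cite[Theorem~6.1]{BRV11}, \cite[Theorem~1.1]{BV}), in this form: if $X$ is a gerbe banded by $\mmu_\ell^s$ over a smooth integral variety $S$ over an algebraically closed field $k$, then
\begin{equation}\label{eq:genericity}
\ed_kX=\dim S+\ed_{k(S)}X_{k(S)}\,.
\end{equation}

The arithmetic input is classical. For an elliptic curve $E$ over an algebraically closed field, $\NS(E\times E)$ is free of rank $2+\rk\End E$; and $\rk\End E\ge2$ whenever $E$ is defined over a finite field. Here is what this gives for $\ell=2$.

\begin{lemma}\label{lem:legendre}
Let $k$ be an algebraically closed field of characteristic different from $2$, and $E$ the elliptic curve $z^2=x(x-1)(x-\lambda)$. Call $x$ and $y$ the first coordinates on the two factors of $E\times E$, and $B$ the $\FF_2$-vector space with basis the formal symbols
\[
(x,y),\quad(x,y-1),\quad(x-1,y),\quad(x-1,y-1).
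\]
The kernel of $B\to\Br k(E\times E)$ has dimension $\rk\End E$, and every element outside the kernel has index~$2$.
\end{lemma}

\begin{proof}
The square roots of $x$ and $x-1$ define a basis of $\rH^1(E,\ZZ/2)$, so $B$ is the K\"unneth component $\rH^1\otimes\rH^1$ of $\rH^2(E\times E,\ZZ/2)$. The other two components are spanned by the classes of the fibers of the projections, so they lie in $\NS(E\times E)/2$. This gives the dimension of the kernel.

Every element of $B$ has the form $(x,g)+(x-1,g')$. Since $k(E\times E)$ is a $C_2$ field, the $6$-dimensional Albert form of this biquaternion algebra is isotropic, and the index is at most~$2$.
\end{proof}

This already yields a strict inequality at all primes.

\begin{example}
Take $\lambda=3$; we get an elliptic curve $E$ over $\ZZ[1/6]$, which has no complex multiplication because its $j$-invariant is not an integer. The four symbols define a gerbe $X\to E\times E$ banded by $\mmu_2^4$. If $k$ is an algebraically closed field of characteristic different from $2$ and $3$, and $e=\rk\End E_k$, then Theorem~\ref{thm:KM} and \eqref{eq:genericity} give
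\[
\ed_kX_k=2+e+2(4-e)=10-e\,.
\]
This is $9$ in characteristic~$0$, it is $8$ at the ordinary primes, and $6$ at the supersingular ones.
\end{example}

In the example the class that dies is allowed to vary with the prime, and for this reason the gain is small. Theorems \ref{thm:stacks} and~\ref{thm:groups} are consequences of the following stronger statement.

\begin{theorem}\label{thm:brauer}
Let $\ell$ be a prime. There exist a number ring $R$ containing $1/\ell$ and a primitive $\ell$-th root of unity, a smooth projective $R$-scheme $S$ with geometrically integral fibers of dimension~$2$, and classes $\chi,\psi\in\rH^1(S,\ZZ/\ell)$, such that $[\chi\cup\psi]$ is nonzero in $\Br S_\CC$, and zero in $\Br S_k$ for every geometric residue field $k$ of $R$.
\end{theorem}

\section{Proofs of the theorems}

We need four lemmas.

\subsection*{Torsors and gerbes of liftings}

Let $k\subseteq F$ be infinite fields, $G$ a finite \'etale group scheme over $k$, $C\subseteq G$ a central subgroup, and $\sigma$ a $G/C$-torsor over $F$. The \emph{gerbe of liftings} of $\sigma$ is the gerbe $\cG$ over $F$, banded by $C$, whose objects are $G$-torsors $\tau$ with an isomorphism $\tau/C\simeq\sigma$. Its class is the image of $\sigma$ under the connecting map $\partial\colon\rH^1(F,G/C)\to\rH^2(F,C)$. The following argument is standard (compare \cite[\S4]{KM} and \cite[\S6]{BRV18}).

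\begin{lemma}\label{lem:liftings}\leavevmode
\begin{enumerate1}
\item If $\xi\in\cG(K)$ has underlying torsor $\tau$, then
\[
\ed_F\xi\le\ed_k\tau\le\ed_F\xi+\trdeg_kF\,.
\]
In particular $\ed_F\cG\le\ed_kG$.

\item Suppose that $G$ is constant, that $G/C$ acts faithfully on an integral $k$-variety $Y$, that $F=k(Y)^{G/C}$ and $\sigma=\spec k(Y)$. If $V$ is a faithful representation of $G$, then
\[
\ed_F\cG\le\ed_k(Y\times V)\le\ed_F\cG+\dim Y\,.
\]
\end{enumerate1}
\end{lemma}

\begin{proof}
(1) The second inequality holds because $\tau$ descends to every field to which $\xi$ descends. For the first, suppose that $\tau$ comes from a torsor $\tau_0$ over a subextension $K_0$ of $K/k$. The isomorphism $\tau/C\simeq\sigma_K$ is a $K$-point of the scheme of isomorphisms between $\tau_0/C$ and $\sigma$ over the compositum $FK_0$. This scheme is finite, so $\xi$ descends to a finite extension of $FK_0$ inside $K$, and $\ed_F\xi\le\trdeg_kK_0$.

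(2) We have $\cG=[\spec k(Y)/G]$, and $\cV=[V_{k(Y)}/G]$ is a vector bundle over $\cG$, which is generically a scheme, with function field $K=k(Y\times V)^G$. Its generic point gives an object $\xi\in\cG(K)$, whose underlying torsor is $\spec k(Y\times V)$. By (1), it is enough to show that $\ed_F\xi=\ed_F\cG$.

By spreading out a descent of $\xi$ we get a dense open subscheme $U\subseteq\cV$, such that $U\to\cG$ factors through an $F$-variety $U_0$ of dimension $\ed_F\xi$. Let $\eta\in\cG(K')$ be any object over a field. The fiber of $\cV$ over $\eta$ is an affine space over the infinite field $K'$, in which the inverse image of $U$ is dense. Hence $\eta$ lifts to $U$, so it descends to the residue field of a point of $U_0$, and $\ed_F\eta\le\ed_F\xi$.
\end{proof}

\subsection*{Two computations of indices}

\begin{lemma}\label{lem:index}
Let $K$ be a field containing a primitive $\ell$-th root of unity, $\alpha\in\Br K$, and let $s$ and $t$ be independent variables.
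\begin{enumerate1}
\item If $a\in K^*$ is not an $\ell$-th power, then the index of $\alpha+(a,t)$ over $K(t)$ is $\ell\cdot\ind\alpha_{K(\sqrt[\ell]{a})}$.
\item The index of $\alpha+(s,t)$ over $K(s,t)$ is $\ell\cdot\ind\alpha$.
\end{enumerate1}
\end{lemma}

\begin{proof}
In (1), the index is at most the stated number because $(a,t)$ is split by $\sqrt[\ell]{a}$. Over $K(\!(t)\!)$ it is equal to this number, by the classical formula for the index over a complete discretely valued field (see \cite[Theorem~5.15]{JW}). Part (2) follows from (1) applied to $K(s)$, since purely transcendental extensions preserve the index.
\end{proof}

\begin{lemma}\label{lem:hodge}
Let $E_1,\dots,E_m$ be pairwise non-isogenous complex elliptic curves without complex multiplication. Set $A_j=E_j\times E_j$ and $A=A_1\times\dots\times A_m$. Let $b_j\in\rH^2(A_j,\ZZ/2)$, and call $w$ the number of indices $j$ with $[b_j]\ne0$. If $b$ is the sum of the pullbacks of the $b_j$ to $A$, the index of $[b]$ over $\CC(A)$ is divisible by $2^w$.
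\end{lemma}

\begin{proof}
Lift $b_j$ to $c_j\in\rH^2(A_j,\ZZ)$, and call $c\in\rH^2(A,\ZZ)$ the sum of the pullbacks of the $c_j$. Consider the $\mmu_2$-gerbe over $A$ with class $b$; a sheaf on it is \emph{twisted} if $\mmu_2$ acts by its nontrivial character. Topologically this is the gerbe of square roots of a complex line bundle with Chern class $c$; so it carries a twisted topological line bundle $\cL$ with $c_1(\cL^{\otimes2})=c$.

Let $\cE$ be a nonzero twisted algebraic vector bundle. Then $\cE\otimes\cL^{-1}$ is a topological vector bundle on $A$; set
\[
v(\cE)=e^{c/2}\ch(\cE\otimes\cL^{-1})\in\rH^*(A,\QQ)\,.
\]
Chern characters on a real torus are integral, so $v(\cE)\in e^{c/2}\,\rH^*(A,\ZZ)$. Furthermore $v(\cE)^2=\ch(\cE^{\otimes2})$, and $\cE^{\otimes2}$ is an algebraic vector bundle on $A$. Extracting the square root by the binomial series, we see that $v(\cE)$ lies in the ring $\Hdg(A)$ of rational Hodge classes.

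Call $d$ the index of $[b]$. There is a twisted vector space of dimension $d$ over the generic point of $A$, and it extends to a twisted coherent sheaf. Twisted coherent sheaves are equivalent to coherent modules over an Azumaya algebra on the smooth projective variety $A$, so they have finite resolutions by twisted vector bundles. Taking an alternating sum, we find an element
\[
v\in\Hdg(A)\cap e^{c/2}\,\rH^*(A,\ZZ)
\]
whose component of degree $0$ is $d$.

The Hodge group of $A$ is $\SL_2^m$ \cite{Imai}, hence $\Hdg(A)=\bigotimes_j\Hdg(A_j)$. Set
\[
\Lambda_j=e^{c_j/2}\,\rH^*(A_j,\ZZ),\qquad N_j=\Hdg(A_j)\cap\Lambda_j\,.
\]
Then $e^{c/2}\,\rH^*(A,\ZZ)=\bigotimes_j\Lambda_j$, and $N_j$ is a direct summand of $\Lambda_j$ that spans $\Hdg(A_j)$. Therefore $v\in\bigotimes_jN_j$.

It remains to check that if $[b_j]\neq0$, each element of $N_j$ has an even component of degree~$0$. Call $d_j$ and $u$ the components of degree $0$ and $2$ of such an element. Then $u-d_jc_j/2$ is integral. So $2u$ is an integral Hodge class, hence the class of a divisor, and it is congruent to $d_jc_j$ modulo~$2$. This gives $d_j[b_j]=0$, and $d_j$ is even.
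\end{proof}

\subsection*{Cutting down to a surface}

We use two results here. The first is the Noether--Lefschetz theorem, in the form proved in \cite{RaSr}: if $P$ is a smooth projective complex threefold, and $L$ is very ample with $K_P\otimes L$ globally generated, restriction to a very general member of $|L|$ is an isomorphism on Picard groups. The second is due to Y.~Andr\'e (see \cite[Theorem~1.1]{MP}): in a smooth proper family over an integral variety over $\Qbar$, some fiber over a $\Qbar$-point has the same Picard number as the geometric generic fiber.

\begin{lemma}\label{lem:surface}
Let $P$ be a smooth connected projective variety over $\Qbar$, of dimension at least~$3$. There is a smooth connected closed surface $S\subseteq P$, defined over $\Qbar$, such that $\Br(P_\CC)[\ell]\to\Br S_\CC$ is injective.
\end{lemma}

\begin{proof}
By the Kummer sequence, it suffices to find $S$ such that restriction is injective on $\rH^2(-,\ZZ/\ell)$ and surjective on N\'eron--Severi groups. If $\dim P\ge4$, both groups are unchanged on passing to a smooth hyperplane section, by the Lefschetz theorems. So assume $\dim P=3$.

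By the two results above, there is a smooth very ample divisor $S\subseteq P$, defined over $\Qbar$, with the same Picard number as $P$. By the Lefschetz hyperplane theorem, restriction is injective on $\rH^2(-,\ZZ/\ell)$, and injective with torsion-free cokernel on $\rH^2(-,\ZZ)$. If $u\in\NS(S_\CC)$, a positive multiple of $u$ comes from $\NS(P_\CC)$. Hence $u$ comes from an integral class on $P_\CC$, which is of type $(1,1)$, and so lies in $\NS(P_\CC)$.
\end{proof}

\subsection*{The proofs}

We begin with the construction of the Brauer class.

\subsubsection*{The proof of Theorem~\ref{thm:brauer}}

Let $E$ be an elliptic curve over $\Qbar$ without complex multiplication, and $A=E\times E$. The space $W=\rH^2(A,\ZZ/\ell)$ has dimension~$6$, and is spanned by cup products of classes of degree~$1$. The kernel $W_0$ of $W\to\Br A_\CC$ has dimension~$3$. Let $h_1,\dots,h_r$ be \emph{all} the elements of $W\smallsetminus W_0$, numbered so that $h_1$ is a cup product $\chi\cup\psi$.

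Call $\alpha_i\in\Br A^r$ the pullback of $[h_i]$ along the $i$-th projection. The $\alpha_i$ are linearly independent over $\FF_\ell$ in $\Br A^r_\CC$: indeed, on the $i$-th coordinate axis $A_\CC\subseteq A^r_\CC$ the class $\alpha_i$ restricts to $[h_i]\ne0$, while the others restrict to $0$. Consequently they are linearly independent in $\Br\CC(A^r)$.

Each $\alpha_i-\alpha_1$ is the class of a tensor product of cyclic Azumaya algebras. Call $P_i\to A^r$ the corresponding Severi--Brauer scheme, and set
\[
P=P_2\times_{A^r}\dots\times_{A^r}P_r\,.
\]
This is a smooth connected projective variety, on which all the $\alpha_i$ have the same pullback $\alpha$. By Amitsur's theorem \cite{Amitsur}, applied $r-1$ times, the kernel of $\Br\CC(A^r)\to\Br\CC(P)$ is generated by the differences $\alpha_i-\alpha_1$. By linear independence it does not contain $\alpha_1$; so $\alpha\ne0$ in $\Br P_\CC$. By Lemma~\ref{lem:surface} there is a surface $S\subseteq P$ such that $\alpha$ is nonzero on $S_\CC$. Denoting the pullbacks of $\chi$ and $\psi$ to $S$ by the same letters, we have $\alpha|_S=[\chi\cup\psi]$.

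Now choose a number ring $R$, containing $1/\ell$ and our root of unity, over which everything spreads out. That is, $E$ extends to an elliptic curve, a basis of $\rH^1(A,\ZZ/\ell)$ extends to a set of torsors, the $h_i$ and $P$ are defined from these torsors by the same formulas as before, and $S$ extends to a closed subscheme of $P$, smooth over $R$ with geometrically connected fibers.

Let $k$ be a geometric residue field of $R$. By smooth and proper base change, our classes identify $W$ with $\rH^2(A_k,\ZZ/\ell)$. Since $E_k$ is defined over a finite field, the kernel of $W\to\Br A_k$ has dimension at least~$4$. So it is not contained in $W_0$, and it contains some $h_i$. For this index $i$ we have $\alpha_i=0$ on $A^r_k$. Hence $\alpha=0$ on $P_k$, and on $S_k$.\qed

\subsubsection*{The proof of Theorem~\ref{thm:stacks}}

Take $R$, $S$, $\chi$ and $\psi$ as in Theorem~\ref{thm:brauer}, and set $\alpha=[\chi\cup\psi]$. Let $Y\to S$ be the $(\ZZ/\ell)^2$-torsor defined by $(\chi,\psi)$. Since $\ell$ is odd and $\alpha_\CC\ne0$, the classes $\chi$ and $\psi$ are linearly independent on $S_\CC$. So $Y_\CC$ is connected, and, as $Y$ is smooth and proper over $R$, the same holds for all the geometric fibers.

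Realize $H$ as the subgroup of $\GL_\ell(R)$ generated by the cyclic permutation matrix and by $\operatorname{diag}(1,\zeta,\dots,\zeta^{\ell-1})$, where $\zeta$ is our root of unity. Its center is $\mmu_\ell$, and the embedding of $H/\mmu_\ell$ in $\PGL_\ell$ is the one that defines symbol algebras. So we can identify $H/\mmu_\ell$ with $(\ZZ/\ell)^2$ in such a way that the connecting map $\partial$, over any field that is an $R$-algebra, sends a pair of classes to their cup product.

Set $X=[Y/H]$. This is a $\mmu_\ell$-gerbe over $S$, hence a smooth proper tame Deligne--Mumford stack over $R$. Let $k$ be either $\CC$ or a geometric residue field, and $F=k(S_k)$. The generic gerbe $X_F$ is the gerbe of liftings of $\sigma=\spec k(Y_k)$, so its class is $\alpha_F$. This is the class of an algebra of degree $\ell$, and Theorems \ref{thm:KM} and~\ref{thm:brauer} give
\begin{equation}\label{eq:gerbe}
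\ed_FX_F=\ind\alpha_F=
\begin{cases}
\ell&\text{if }k=\CC,\\
1&\text{otherwise.}
\end{cases}
\end{equation}
We conclude by \eqref{eq:genericity}.\qed

\subsubsection*{The proof of Theorem~\ref{thm:groups}}

We keep the notation of the previous proof.

(1) Take $Z=Y\times\Aff^\ell$, with the diagonal action of $H$. Lemma~\ref{lem:liftings}(2) and \eqref{eq:gerbe} show that $\ed_\CC Z_\CC\ge\ell$, and that $\ed_kZ_k\le1+2$ in positive characteristic. On the other hand $\ed_\CC Z_\CC\le\ed_\CC H\le\ell$.

(2) Let $H'\to S$ be the twist of $H$ by $Y\to S$, with $H/\mmu_\ell$ acting by conjugation. In view of \eqref{eq:gerbe}, we need to show that $\ed_FH'=\ell\cdot\ind\alpha_F$.

Twisting the embedding $H\subseteq\GL_\ell$ gives $H'_F\subseteq\GL_1(D)$, where $D$ is a central simple $F$-algebra of degree $\ell$ and index $\ind\alpha_F$. A simple $D$-module is a faithful representation of $H'_F$, of dimension $\ell\cdot\ind\alpha_F$. This gives the upper bound.

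For the lower bound, note that $H'/\mmu_\ell=(\ZZ/\ell)^2$. By \cite[Chapter~I, Proposition~44]{Serre}, the connecting map of $H'$ sends a torsor $\eta$ to $\partial(\eta+\sigma)-\partial(\sigma)$. Over $F(s,t)$, choose $\eta$ so that $\eta+\sigma$ is obtained by extracting $\ell$-th roots of $s$ and $t$. The gerbe of liftings of $\eta$ has class $(s,t)-\alpha_F$, whose index is $\ell\cdot\ind\alpha_F$ by Lemma~\ref{lem:index}(2). Now apply Theorem~\ref{thm:KM}, and Lemma~\ref{lem:liftings}(1) for the extension $F\subseteq F(s,t)$.\qed

\subsubsection*{The proof of Theorem~\ref{thm:cremona}}

Here $\ell=2$. Choose odd primes $\lambda_1<\dots<\lambda_m$, and set
\[
M=2\prod_j\lambda_j(\lambda_j-1),\qquad R=\ZZ[1/M],\qquad f_j(x)=x(x-1)(x-\lambda_j)\,.
\]
Let $E_j$ be the elliptic curve $z^2=f_j(x)$ over $R$. Its $j$-invariant is not integral at $\lambda_j$, while $E_i$ has good reduction at $\lambda_j$ for $i<j$. So over $\CC$ these curves have no complex multiplication and are pairwise non-isogenous.

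Let $B_j$ be the space of symbols of Lemma~\ref{lem:legendre}, in variables $x_j$ and $y_j$. Put $B=B_1\oplus\dots\oplus B_m$, a set with $16^m$ elements, and $r=3m$.

We first construct a rational variety $Y$. Consider the affine space over $R$ with coordinates
\[
x_j,\ y_j,\ s_j,\ t_j,\ u_j,\ v_j\quad(1\le j\le m),\qquad s_{b,i},\ t_{b,i}\quad(b\in B,\ 1\le i\le r);
\]
its relative dimension is $n=6m+6m\cdot16^m$. Let $U$ be the open subscheme on which the polynomials
\begin{equation}\label{eq:list}
\begin{gathered}
x_j,\quad x_j-1,\quad y_j,\quad y_j-1,\quad s_j,\quad t_j,\quad s_{b,i},\quad t_{b,i},\\
g_j=f_j(x_j)(u_j^2-s_j),\qquad g'_j=f_j(y_j)(v_j^2-t_j)
\end{gathered}
\end{equation}
are invertible. Extracting their square roots we get a torsor $Y\to U$ under an elementary abelian $2$-group $\Gamma$.

We claim that $Y$ is an open subscheme of $\Aff^n_R$. The function $\rho_j=\sqrt{x_j}+\sqrt{x_j-1}$ is a unit, with inverse $\sqrt{x_j}-\sqrt{x_j-1}$; so $\sqrt{x_j}$ and $\sqrt{x_j-1}$ are Laurent polynomials in $\rho_j$. The function $d_j=u_j-\sqrt{s_j}$ is a unit too, and, if $w_j=\sqrt{g_j}$, we have
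\[
u_j+\sqrt{s_j}=\frac{w_j^2}{f_j(x_j)\,d_j}\,.
\]
Thus $u_j$ and $\sqrt{s_j}$ are recovered from $\rho_j$, $d_j$ and $w_j$. Conversely, these formulas produce a solution of the defining equations from any $\rho_j$, $d_j$, $w_j$ for which the denominators are invertible. The same applies to $y_j$, $t_j$, $v_j$. Together with $\sqrt{s_{b,i}}$ and $\sqrt{t_{b,i}}$, these functions embed $Y$ as an open subscheme of $\Aff^n_R$, as claimed. Its fibers are nonempty, hence geometrically integral.

Next we construct the group. Let $k$ be either $\CC$ or a geometric residue field of $R$, and $F=k(U_k)$. For $b\in B$, define a class in $\Br F$ by
\[
\beta_b=b+\sum_{j=1}^m\bigl((g_j,s_j)+(g'_j,t_j)\bigr)+\sum_{i=1}^r(s_{b,i},t_{b,i})\,.
\]
Each entry of each symbol is one of the polynomials \eqref{eq:list}, so it corresponds to a character of $\Gamma$. The same expression, with symbols replaced by cup products of characters, defines an element of $\rH^2(\Gamma,\ZZ/2)$ that does not depend on $k$. These elements, for $b\in B$, give a central extension
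\[
1\longrightarrow C=(\ZZ/2)^B\longrightarrow G\longrightarrow\Gamma\longrightarrow1\,.
\]
By construction, if $\cG$ is the gerbe of liftings of $\spec k(Y_k)$, the associated homomorphism $\beta\colon C^*\to\Br F$ sends the standard basis to the classes $\beta_b$. Let $V$ be the regular representation of $G$, and $Z=Y\times V$. This is an open subscheme of an affine space over $R$, and $G$ acts faithfully on each of its fibers.

It remains to compute. Since $u_j^2-s_j$ is a norm from $F(\sqrt{s_j})$, we have $(g_j,s_j)=(f_j(x_j),s_j)$; likewise $(g'_j,t_j)=(f_j(y_j),t_j)$. Call $L$ the function field of $\prod_j(E_j\times E_j)_k$. It is obtained from $k(x_1,y_1,\dots,x_m,y_m)$ by adjoining the square roots of the $f_j(x_j)$ and the $f_j(y_j)$, which are independent modulo squares. Applying Lemma~\ref{lem:index}(2) $r$ times, and then Lemma~\ref{lem:index}(1) $2m$ times, we obtain
\[
\ind\beta_b=2^{r+2m}\ind b_L=32^m\ind b_L\,.
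\]
If $b=(b_1,\dots,b_m)$, call $w(b)$ the number of indices $j$ such that $b_j$ is nonzero in $\Br k(E_j\times E_j)$. By Lemma~\ref{lem:legendre} we have $\ind b_L\le2^{w(b)}$; when $k=\CC$ this is an equality, by Lemma~\ref{lem:hodge}.

In particular $\ind\beta_b\le64^m$. On the other hand, a sum of two or more distinct $\beta_b$ contains at least $2r$ of the symbols $(s_{b,i},t_{b,i})$, so its index is at least $2^{2r}=64^m$, by Lemma~\ref{lem:index}(2). Hence the minimum in Theorem~\ref{thm:KM} is attained at the standard basis, and
\[
\ed_F\cG=32^m\sum_{b\in B}\ind b_L\,.
\]

If $k=\CC$, exactly $2$ of the $16$ elements of each $B_j$ have trivial Brauer class, by Lemma~\ref{lem:legendre}. So
\[
\ed_F\cG=32^m(2+14\cdot2)^m=960^m\,.
\]
If $k$ has positive characteristic, at least $4$ of them have trivial Brauer class, and
\[
\ed_F\cG\le32^m(4+12\cdot2)^m=896^m\,.
\]
Finally, $\dim Y_k=6m(1+16^m)\le896^m$, and both inequalities of the theorem follow from Lemma~\ref{lem:liftings}(2).\qed

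\end{document}
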